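\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\let\subset\subseteq
\let\eps\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{Maximum planar subgraphs in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Skokan and W\"urfl determined the size of the largest planar subgraph
forced by minimum degree $\gamma n$, for fixed $\gamma<1/2$, and asked whether
their formula persists down to minimum degree about $\sqrt n$. We show that it
does, up to a polylogarithmic factor in the degree. For minimum degree $d$ with
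$\sqrt n(\log n)^c\le d\le n/2$ the answer is $2n-4\lfloor n/2d\rfloor$, except
for a bounded number of residues of $n$ modulo $2d$, where it can be smaller by
at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Given a class of graphs, one may ask how large a member of the class is forced
as a subgraph by a minimum degree condition. K\"uhn, Osthus and
Taraz~\cite{KOT} began the study of this question for planar graphs, with size
measured by the number of edges. Write $\pl(G)$ for the largest number of edges
in a planar subgraph of $G$, and let
\[
 \pl(n,d):=\min\{\pl(G): |G|=n,\ \delta(G)\ge d\}.
\]
Euler's formula gives $\pl(n,d)\le 3n-6$, and K\"uhn and Osthus~\cite{KO} proved
that equality holds for large $n$ once $d\ge 2n/3$. For $d\le n/2$ the graph may
be bipartite, so that at most $2n-4$ edges can be forced. In this range the
following was shown in~\cite{KOT}.

\begin{theorem}\label{thm:KOT}
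For each $\eps>0$ there is $C$ such that $\pl(n,C\sqrt n)\ge(2-\eps)n$ for all
large $n$. For each $\gamma>0$ there is $C'$ such that
$\pl(n,\gamma n)\ge 2n-C'$ for all $n$.
\end{theorem}

The order $\sqrt n$ cannot be lowered. There are bipartite graphs without
$4$-cycles of minimum degree $\Theta(\sqrt n)$, and their planar subgraphs have
fewer than $3n/2$ edges. For linear minimum degree, Allen, Skokan and
W\"urfl~\cite{ASW} found the best constant.

\begin{theorem}\label{thm:ASW}
For each $\gamma\in(0,1/2)$ there is $n_\gamma$ such that
$\pl(n,\gamma n)=2n-4\lfloor 1/(2\gamma)\rfloor$ whenever $n\ge n_\gamma$ and
$\gamma n$ is an integer.
\end{theorem}

Their proof uses the Regularity Lemma, so $n_\gamma$ grows very quickly as
$\gamma\to0$. They suggested that $n_\gamma$ might be an absolute constant as
long as $\gamma\gg n^{-1/2}$. We are not aware of any later progress on this
question. We settle it up to a polylogarithmic factor.

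\begin{theorem}\label{thm:main}
There are absolute constants $c$ and $n_0$ with the following property. Let
$n\ge n_0$ and $d$ be integers with $\sqrt n(\log n)^c\le d\le n/2$. Put
$k=\lfloor n/2d\rfloor$ and $r=2d(k+1)-n$. If $r>10^6$, then
\[
 \pl(n,d)=2n-4k .
\]
For every $r$ we have $2n-4k-2\le\pl(n,d)\le 2n-4k$, and the lower bound is
attained when $r=1$.
\end{theorem}

The upper bound comes, as in~\cite{ASW}, from a disjoint union of $k$ complete
bipartite graphs with all parts of size at least $d$. For $r=1$, take $k+1$
copies of $K_{d,d}$, two of which share one vertex and which are otherwise
disjoint. A planar subgraph of this graph has at most $(k+1)(4d-4)=2n-4k-2$
edges. So some exceptional residues are unavoidable.

Theorem~\ref{thm:main} contains Theorem~\ref{thm:ASW}. The latter is stated
in~\cite{ASW} without the condition that $\gamma n$ be an integer. The condition
matters only when $1/(2\gamma)$ is an integer. In that case, if $\gamma n$ is
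not an integer, Theorem~\ref{thm:main} shows that $\pl(n,\gamma n)$ is larger
than the stated value.

\section{Tools and lemmas}

We build planar graphs by gluing together small spheres, each found as a short
cycle between two neighbourhoods. Kupavskii, Polyanskii, Tomon and
Zakharov~\cite{KPTZ} used double pyramids in this way to find surfaces in
hypergraphs, and Lemma~\ref{lem:robust} below plays the part of their
supersaturation result. Its proof adapts the sampling argument of Bodwin and
Patel~\cite{BP} for fault tolerant spanners. Our petals are absorbers in the
spirit of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The only external
result we need is the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} that
a $K_{t,t}$-free graph on $m$ vertices has $O_t(m^{2-1/t})$ edges.

Let $\eps\le 1/100$ be the constant of Lemma~\ref{lem:end} below, let $\beta>0$
be sufficiently small in terms of $\eps$, and let $C$ be a sufficiently large
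integer. Constants implicit in $O(\cdot)$, also in exponents, do not depend on
$C$. Let $G=(V,E)$ have $n$ vertices and minimum degree at least $d$, and put
\[
 \ell=2\lceil\log_2n\rceil+2,\quad L=\ell^C,\quad K=L^C,\quad M=K^C,\quad
 f=M^C,\quad \eta=\frac d{nM}.
\]
We assume that $n$ is large and that
\begin{equation}\label{eq:d}
 d^2\ge f^Cn .
\end{equation}
We write $\vol(U)$ for the sum of the degrees of the vertices in $U$. A set $S$
is \emph{$\beta$-sparse} if every vertex $y$ has at most $\beta\deg(y)$
neighbours in $S$. The \emph{loss} of a graph $H$ is $2|H|-e(H)$.

We use the same letter for a random vertex and for its value. The following
observation will be needed several times. Let $y,t,z$ be a Markov chain whose
two steps have transition probabilities at most $p_1$ and $p_2$, and suppose
that $z$ takes at most $N$ values. Then with probability at least $1-1/K$ the
pair $(y,z)$ satisfies
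\begin{equation}\label{eq:atom}
 \PP(z\mid y)\ge\frac1{KN},\qquad\text{and hence}\qquad
 \max_t\PP(t\mid y,z)\le KNp_1p_2 .
\end{equation}

A \emph{quadrangulation} is a connected plane graph with every face bounded by a
$4$-cycle. It is bipartite and has loss $4$. We equip our quadrangulations with
\emph{marked pairs}. Each marked pair is assigned a face on which its two
vertices are opposite, and different pairs are assigned different faces.

\begin{lemma}\label{lem:glue}
Let $\{u,b\}$ be marked in each of two quadrangulations $Q,Q'\subset G$. Suppose
that either $V(Q)\cap V(Q')=\{u,b\}$, or $V(Q)\cap V(Q')=\{u,a,b\}$ and the path
$uab$ lies on both faces assigned to $\{u,b\}$. Then $Q\cup Q'$ is a
quadrangulation in which $\{u,b\}$ is marked and every other marked pair keeps
its face. The same holds if $Q'$ is a path $uvb$ with $v\notin V(Q)$.
\end{lemma}

\begin{proof}
Draw $Q'$ with the face assigned to $\{u,b\}$ as its outer face, and place it
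inside the corresponding face of $Q$. What remains of that face consists of one
or two $4$-faces on which $u$ and $b$ are opposite.
\end{proof}

A \emph{$3$-path} is an ordered path $uabw$ on four distinct vertices. A
\emph{belt} for $uabw$ is an even cycle of length at most $\ell$ in $G-\{u,w\}$
through the edge $ab$, such that the colour class containing $a$ (the
\emph{first class}) lies in $N(u)$ and the \emph{second class} lies in $N(w)$.
Its vertices other than $a$ and $b$ are \emph{inner}. Joining $u$ to the first
class and $w$ to the second gives a quadrangulation, which we call a
\emph{wheel}. In it we mark $\{u,b\}$ on a face containing $uab$, and $\{a,w\}$
on a face containing $abw$.

Let $\cW$ be a set of $3$-paths. We call $uabw\in\cW$
\emph{$(g_1,g_2)$-robust in $\cW$} if, for all sets $A,B$ with $|A|\le g_1$ and
$|B|\le g_2$, it has a belt such that
\begin{itemize}
\item $ua'b'w\in\cW$ for every edge $a'b'$ of the belt with $a'$ in the first
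class;
\item the first class avoids $A\setminus\{a\}$ and the second avoids
$B\setminus\{b\}$.
\end{itemize}
A $3$-path is \emph{robust in} a subgraph $H$ if it is $(f,f)$-robust in the set
of all $3$-paths of $H$. A longer path is robust in $H$ if all its $3$-subpaths
are.

\begin{lemma}\label{lem:robust}
Let $\nu$ be a measure on $3$-paths, and put
\[
 \alpha_1=\sum_{u,a,w}\max_b\nu(uabw),\qquad
 \alpha_2=\sum_{u,b,w}\max_a\nu(uabw).
\]
For any $\cW$ and any $g_1,g_2\ge1$, the paths of $\cW$ which are not
$(g_1,g_2)$-robust in $\cW$ have measure at most $32(g_2\alpha_1+g_1\alpha_2)$.
\end{lemma}

\begin{proof}
Fix $u$ and $w$. Let $D\subset X\times Y$ be any nonempty set of pairs $(a,b)$
for which $uabw\in\cW$ is not robust, as witnessed by sets $A_{ab}\not\ni a$ and
$B_{ab}\not\ni b$. Independently, put each vertex into $X'$ with probability
$1/(4g_1)$, into $Y'$ with probability $1/(4g_2)$, and otherwise into neither.
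Keep $(a,b)\in D$ if $a\in X'$, $b\in Y'$ and
$A_{ab}\cap X'=B_{ab}\cap Y'=\emptyset$. This happens with probability at least
$1/(32g_1g_2)$.

The kept pairs form a bipartite graph with no cycle of length at most $\ell$,
since such a cycle would be a belt avoiding the witnesses of each of its edges.
A graph on at most $n$ vertices with minimum degree at least $3$ has such a
cycle. So at most $2(|X\cap X'|+|Y\cap Y'|)$ pairs are kept, and taking
expectations gives $|D|\le16(g_2|X|+g_1|Y|)$. Hence some $a\in X$ is the first
entry of at most $32g_2$ pairs of $D$, or some $b\in Y$ is the second entry of
at most $32g_1$.

Deleting such vertices one at a time, we charge every non-robust pair to one of
its entries, with at most $32g_2$ pairs charged to each $a$ and at most $32g_1$
to each $b$. Summing over $u$ and $w$ gives the result.
\end{proof}

If $u,a,b,w$ is a Markov chain with transition probabilities at most $p$, in
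which $b$ and $w$ take at most $N_b$ and $N_w$ values, then
\begin{equation}\label{eq:alpha}
 \alpha_1\le N_wp^2\qquad\text{and}\qquad\alpha_2\le N_bp^2 .
\end{equation}

Let $x_0\dots x_j$ be a path with $3\le j\le6$, and choose belts for its
$3$-subpaths whose inner vertices are disjoint from each other and from the
path. By Lemma~\ref{lem:glue}, the union of the wheels is a quadrangulation in
which $\{x_0,x_2\}$ and $\{x_{j-2},x_j\}$ are marked, the latter on a face
containing $x_{j-2}x_{j-1}x_j$. Suppose that two such paths end with the same
three vertices, in the same order, and that the two quadrangulations are
otherwise disjoint. Then their union is a quadrangulation on $O(\ell)$ vertices
in which both initial pairs are marked. We call it a \emph{connector}. If the
paths are robust, the belts can be chosen greedily, with their inner vertices
avoiding any further $O(\ell)$ vertices.

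Let $x_0,\dots,x_6$ be a simple random walk on $G$. An ordered pair $(u,z)$ is a
\emph{port avoiding} a set $S'$ if, conditional on $x_0=u$ and $x_2=z$,
\begin{itemize}
\item the walk is a robust path in $G-S'$ with probability at least
$1-\sqrt\beta$, and
\item $x_1$ takes each value with probability at most $1/f$.
\end{itemize}

\begin{lemma}\label{lem:port}
Let $S'$ be $2\beta$-sparse, and start the walk at $u\notin S'$. Then it is a
robust path in $G-S'$ with probability at least $1-13\beta$, and $(u,x_2)$ is a
port avoiding $S'$ with probability at least $1-14\sqrt\beta$.
\end{lemma}

\begin{proof}
The walk meets $S'$ with probability at most $12\beta$, and repeats a vertex
with probability $O(1/d)$. By Lemma~\ref{lem:robust} and~\eqref{eq:alpha}, it is
a path in $G-S'$ which is not robust with probability $O(fn/d^2)$. The second
statement follows from Markov's inequality and~\eqref{eq:atom}.
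\end{proof}

Let $\{y,z\}$ be marked in a quadrangulation $Q$. A \emph{petal} on $\{y,z\}$ is
a path $yvz$, or a quadrangulation in which $\{y,z\}$ is marked, that meets $Q$
exactly in $\{y,z\}$. One of its vertices outside $Q$ is its \emph{tip}, and the
others are its \emph{helpers}. Petals are \emph{disjoint} if they share no
vertex outside $Q$. By Lemma~\ref{lem:glue}, any set of disjoint petals can be
added to $Q$ without changing the loss.

We can now outline the proof of Theorem~\ref{thm:main}. We construct disjoint
quadrangulations which use only a small part of each neighbourhood, such that
every other vertex is the tip of a petal. Petals are attached only at the very
end, so tips remain available for other purposes. The next lemma provides petals
for an $\eta$-fraction of the vertices which still need one. Applying it
repeatedly gives $(n/d)(\log n)^{O_C(1)}$ quadrangulations, each with a port. We
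merge these by connectors until nearly every one of them has a private set of
almost $2d$ vertices, or else sees many triangles which repay its loss. This
suffices unless $G$ is close to a union of at most five copies of $K_{d,d}$, a
case we treat by hand.

The main difficulty is that $G$ need not be regular. Walks from the vertices
which need petals may be funnelled into a small set, whose vertices we cannot
afford to use once per petal. We overcome this by attaching many petals to the
same pair.

\begin{lemma}\label{lem:patch}
Let $S$ be $\beta$-sparse, let $|J|\le d/M$, and let $\mu$ be a probability
measure on $V$. Let $U\subset V\setminus S$ be nonempty, with
$\deg(v)\le\eta\vol(U)/M$ for all $v\in U$. Then $G-S$ contains a
quadrangulation $Q$ and a family of disjoint petals on its marked pairs such
that
\begin{enumerate}[label=\rm(\alph*)]
\item the tips lie in $U$ and have total volume at least $\eta\vol(U)$, and the
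helpers lie outside $U$;
\item the vertices of $Q$ and the helpers form a set $R\cup R'$, where
$|R|\le d/M$, $\mu(R)\le\eta/\sqrt K$ and $|R'|=O(\ell)$;
\item some marked pair of $Q$ is a port avoiding $S\cup J\cup R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: layers.}
Let $x_0,x_1,\dots$ be a simple random walk on $G$, with $x_0$ chosen from $U$
in proportion to its degree, and let $\pi_j$ be the law of $x_j$. Let $\omega$
be the average of $\mu,\pi_0,\dots,\pi_4$ and the uniform measure on $V$. The
\emph{level} of a vertex $y$ is the power of two $N$ with
$1/(2N)<\omega(y)\le1/N$. Levels are at most $7n$, and fewer than $2N$ vertices
have level $N$.

Call a vertex \emph{crowded} if it has at least $d/400$ neighbours in $U$, and
let $X$ be the set of vertices which are not crowded. The transition operator
$\Pi$ of the walk is a self-adjoint contraction for the inner product weighted
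by degrees. So for $j=1,2,3$ the Cauchy--Schwarz inequality gives
\[
 \PP(x_1\in X,\,x_j\in U)
 =\frac{\langle 1_X\cdot\Pi1_U,\,\Pi^{j-1}1_U\rangle}{\vol(U)}
 \le\Big(\frac1{\vol(U)}\sum_{y\in X}\frac{|N(y)\cap U|^2}{\deg(y)}\Big)^{1/2}
 \le\frac1{20}.
\]
Also $\pi_0(x_0)<\omega(x_0)/10$ with probability at most $1/10$. Hence, with
probability at least $1/2$, the vertices $x_0,\dots,x_3$ are distinct and lie
outside $S$, we have $\pi_0(x_0)\ge\omega(x_0)/10$, and either $x_1$ is crowded
or $x_1,x_2,x_3\notin U$.

Colour $V$ at random with colours $0,1,2,3$, require $x_j$ to have colour $j$,
and apply the pigeonhole principle to the levels. We obtain disjoint
\emph{layers} $V_0,\dots,V_3\subset V\setminus S$ such that
\begin{itemize}
\item all vertices of $V_j$ have the same level $n_j$;
\item $V_0\subset U$, and $\pi_0(v)\ge1/(20n_0)$ for all $v\in V_0$;
\item either all of $V_1$ is crowded, or $V_1\cup V_2\cup V_3$ avoids $U$;
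\item the event $\mathcal E$ that $x_j\in V_j$ for all $j\le3$ has probability
at least $\theta:=1/(1024\ell^4)$.
\end{itemize}
(From here on $n_0$ denotes the level of $V_0$.) As long as some $y\in V_j$ has
$\PP(\mathcal E,\,x_j=y)<\theta/(16n_j)$, delete it from $V_j$. This reduces
$\PP(\mathcal E)$ by at most $\theta/2$ in total.

Let $v,x,b,w$ be the walk $x_0,\dots,x_3$ conditioned on $\mathcal E$. It is a
Markov chain. A vertex $y\in V_j$ is visited with probability between
$\theta/(16n_j)$ and $2\pi_j(y)/\theta\le14/(\theta n_j)$, and an edge from
$V_j$ to $V_{j+1}$ is used with probability at most $14/(\theta n_jd)$. Thus
\begin{equation}\label{eq:trans}
 \begin{split}
 &\text{forward transition probabilities are at most }L/d,\text{ and}\\
 &\text{backward ones from $V_{j+1}$ to $V_j$ are at most }Ln_{j+1}/(n_jd).
 \end{split}
\end{equation}
If $V_1$ is crowded, then $1/n_1\ge d/(2800\vol(U))$, while each edge $vx$ is
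used with probability at most $2/(\theta\vol(U))$. In this case the backward
transition probabilities from $V_1$ are also at most $L/d$. The hypothesis on
the degrees in $U$, and~\eqref{eq:trans}, give
\begin{equation}\label{eq:levels}
 n_0\ge\frac M{20\eta}=\frac{M^2n}{20d},\qquad n_1,n_2,n_3\ge\frac d{2L}.
\end{equation}

Put $p=KL/d$. We distinguish four cases, and in the first two we alter the
chain.
\begin{description}
\item[Case 1] $V_1$ is crowded or $n_1\le Kn_0$. Keep $v,x$, obtain $b$ by a
backward step from $x$, and obtain $w$ by a forward step from $b$. Redefine
$V_2=V_0$ and $V_3=V_1$, with their levels. Here
$\PP(b\mid x)\le p\min(1,n_1/n_0)$.
\item[Case 2] Case 1 fails and $n_2\le Kn_0$. Keep $v,x,b$, and obtain $w$ by a
backward step from $b$. Redefine $V_3=V_1$, with its level.
\item[Case 3] Cases 1 and 2 fail and $n_3\le Kn_0$.
\item[Case 4] Cases 1, 2 and 3 fail.
\end{description}
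From now on we work with the resulting chain $v,x,b,w$. In every case its
marginal probabilities on $V_j$ lie between $1/(Ln_j)$ and $L/n_j$, and the law
of $b$ is at most $L\pi_0$ or at most $L\pi_2$. Its forward transition
probabilities are at most $p$, and by~\eqref{eq:trans} and~\eqref{eq:levels} its
backward ones are at most $K^{-10}$. Note that $K^{O(1)}np^2\le f^{-2}$
by~\eqref{eq:d}.

Let $\Lambda=V_0\cup\dots\cup V_3$, and put
\[
 n_*=\min_jn_j,\qquad T=Kn_0/n_* .
\]
Then $T\ge K$, and $T\le\eta n_0$ by~\eqref{eq:levels}. We have
$T=K\max(1,n_0/n_1)$ in Case~1, $Tn_2\le K^2n_0$ in Case~2, $Tn_3\le K^2n_0$ in
Case~3, and $T=K$ in Case~4. So in Cases 1, 3 and~4 it follows
from~\eqref{eq:atom} that, with probability at least $1-1/K$,
\begin{equation}\label{eq:spread}
 \max_b\PP(b\mid x,w)\le\frac1{fT}.
\end{equation}

\step{Step 2: good pairs.}
Extend the chain in two independent ways. Let $b',x'$ be obtained by two
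backward steps from $w$, and let $w_1,w_2$ be obtained by two steps of simple
random walk on $G$ from $b$. For $F\subset\Lambda$, consider the following
events.
\begin{enumerate}[label=\rm(\roman*)]
\item $vxbwb'x'$ is a robust path in $G[\Lambda\setminus F]$.
\item Either $\{w_1,w_2\}$ meets $S$, or $vxbw_1w_2$ is a robust path in
$G-S-F$.
\end{enumerate}

Suppose that $\omega(F)\le L^{-2}$. We show that both events hold with
probability $1-O(1/L)$. All eight vertices have laws at most $7L\omega$, so $F$
is hit with probability $O(1/L)$. Either walk repeats a vertex with probability
$O(K^{-10})$. For $vxbw$, $vxbw_1$ and $xbw_1w_2$ we apply
Lemma~\ref{lem:robust} with~\eqref{eq:alpha}. The walk $xbwb'$ has law
\[
 \PP(x)\,\PP(b\mid x)\,\PP(w\mid b)\,\PP(b')\,\PP(w\mid b')/\PP(w),
\]
where $\PP(b')$ and $\PP(w\mid b')$ refer to the law of $(b,w)$. As
$\PP(w)\ge1/(7Ln)$, this gives $\alpha_1,\alpha_2\le7Lnp^2$, so
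Lemma~\ref{lem:robust} applies again. Finally, the reverse of $bwb'x'$ has the
same law as $xbwb'$.

Call $(v,b)$ \emph{$F$-good} if, conditional on $(v,b)$, both (i) and (ii) hold
with probability at least $99/100$, and $x$ takes each value with probability at
most $1/K$. By Markov's inequality and~\eqref{eq:atom}, if
$\omega(F)\le L^{-2}$ then $(v,b)$ is $F$-good with probability $1-O(1/L)$. Both
events, and hence goodness, are preserved when $F$ is replaced by a subset.

\step{Step 3: stars.}
This step concerns Cases 2 and~3. Let $(y,t,z)$ denote $(v,x,b)$ in Case~2 and
$(x,b,w)$ in Case~3. Write $V_y,V_t,V_z$ for the corresponding layers and
$n_y,n_t,n_z$ for their levels. Put $T'=KT$, so that
\begin{equation}\label{eq:Tprime}
 T'n_z\le K^3n_0\le K^3n_y .
\end{equation}
A \emph{star at} $z\in V_z$ consists of a vertex
$q\in(V_y\cup V_z)\setminus\{z\}$ and disjoint triples $(y,t,t')$, where
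$y\in V_y\setminus\{q\}$ and $t,t'$ are distinct vertices of $V_t$ adjacent to
all of $y,z,q$. The star \emph{covers} these vertices $y$. Each triple forms
with $z$ and $q$ a copy of $K_{2,3}$, in which we mark $\{z,q\}$ and $\{y,z\}$.

\begin{claim}\label{cl:star}
Let $\omega(F)\le L^{-2}$, and let sets $Y_z\subset V_y\setminus F$ be given for
$z\in V_z$, with $\PP(y\in Y_z)\ge1/(8\ell)$. Then for some $z$ there is a star
at $z$ which is disjoint from $F$, has $T'$ triples, and covers only vertices of
$Y_z$.
\end{claim}

Suppose not. For $z,q\notin F$, let $A(z,q)$ be the union of the triples of a
maximal star with these $z,q$ which avoids $F$ and covers only vertices of
$Y_z$. Then $|A(z,q)|<3T'$. Let $A(z,q)$ be empty for other $z,q$.

Sample $(y,t,z)$. Let $t'$ be an independent copy of $t$ given $(y,z)$, and then
let $z'$ be an independent copy of $z$ given $(y,t,t')$. The joint law is
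symmetric in $t,t'$ and in $z,z'$, and an outcome has probability
\[
 \PP(y)\,\frac{\PP(t\mid y)^2\,\PP(t'\mid y)^2\,
 \PP(z\mid t)\PP(z\mid t')\PP(z'\mid t)\PP(z'\mid t')}
 {\PP(t,t'\mid y)\,\PP(z\mid y)\,\PP(z'\mid y)} .
\]
Call an outcome \emph{typical} if
$\PP(t,t'\mid y)\ge\PP(t\mid y)\PP(t'\mid y)/K$ and both $\PP(z\mid y)$ and
$\PP(z'\mid y)$ are at least $1/(2Kn_z)$. This fails with probability at most
$3/K$. Since
\[
 \sum_t\PP(t\mid y)\PP(z\mid t)\PP(z'\mid t)
 \le p\min\big(\PP(z\mid y),\PP(z'\mid y)\big),
\]
the typical outcomes with given $y,z,z'$ have total probability at most
$K\PP(y)p^2$. A single typical outcome has probability at most
$4K^3n_z^2\,\PP(y)\,p^4\,\PP(z\mid t')\PP(z'\mid t')$.

Call $\{t,t'\}$ \emph{rich} if $t$ and $t'$ have more than $3T'$ common
neighbours in $Y_z$. We bound the probability of a typical outcome of each of
the following kinds.
\begin{itemize}
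\item $t=t'$, or $\{t,t'\}$ meets $A(z,y)$: at most $(6T'+1)\cdot2Kn_zp^2$.
\item $z=z'$: at most $2n_zKp^2$.
\item $y\in A(z,z')$: at most $4n_z^2\cdot3T'\cdot K(L/n_y)p^2$.
\item $y\in Y_z$, the pair $\{t,t'\}$ is not rich, and $t\in A(z,z')$: at most
$2n_t(3T')^2\cdot4K^3n_z^2(L/n_y)p^4$. Here we sum first over $y$, then over
$t$, then over $z,z'$, and finally over $t'$. The same bound holds with $t$ and
$t'$ exchanged.
\end{itemize}
By~\eqref{eq:Tprime}, each of these bounds is at most $K^{O(1)}np^2$. The
outcome meets $F$ with probability $O(1/L)$. So there is a typical outcome with
$y\in Y_z$ which avoids $F$ and is of none of these kinds.

If $\{t,t'\}$ is not rich, then $(y,t,t')$ extends the star with $q=z'$. If it
is rich, then $t$ and $t'$ have a common neighbour $y'\in Y_z$ outside
$A(z,y)\cup\{y\}$, and $(y',t,t')$ extends the star with $q=y$. Either way we
contradict maximality, which proves Claim~\ref{cl:star}.

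\step{Step 4: groups.}
A \emph{group} consists of a quadrangulation on $O(\ell)$ vertices of $\Lambda$,
called its \emph{kernel}, a distinguished marked pair $(v,b)$ of the kernel, and
$T$ disjoint petals on the kernel. We require that each petal has its tip in
$V_0$ and has $O(\ell)$ helpers, all of which lie in $\Lambda\setminus U$ and
have level greater than $Kn_0$.

\begin{claim}\label{cl:group}
If $\omega(F)\le L^{-2}$, then there is a group disjoint from $F$ whose
distinguished pair is $F$-good.
\end{claim}

Let $\cW_0$ be the set of $3$-paths $vxbw$ of positive probability which avoid
$F$ and have $(v,b)$ $F$-good. By Step~2 and Lemma~\ref{lem:robust}, the chain
is a path which is $(f,f)$-robust in $\cW_0$ with probability $1-O(1/L)$. In
Cases 1 and~4 we may therefore fix $(x,w)$ satisfying~\eqref{eq:spread} such
that this has conditional probability at least $1/2$.

In Case 1, let the kernel be a wheel for one of these paths.
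By~\eqref{eq:spread}, the vertices $x$ and $w$ have at least $fT/2$ common
neighbours in $V_0\setminus F$. Any $T$ of them outside the kernel give petals
on $\{x,w\}$ with no helpers.

In Case 4, we greedily choose $T+1=K+1$ wheels for such paths, pairwise meeting
only in $\{x,w\}$. At each stage $O(K\ell)$ vertices have been used. Given
$(x,w)$, the probability that $v$ or $b$ is among them is
$O(K\ell)(K^{-10}+1/f)<1/2$, and robustness provides a belt avoiding them. One
wheel is the kernel, and the others are petals with tips $v$.

In Case 2, apply Claim~\ref{cl:star} with $Y_b$ the set of
$v\in V_0\setminus F$ for which $(v,b)$ is $F$-good. One of the resulting copies
of $K_{2,3}$ is the kernel, and $T$ others are petals on $\{b,q\}$.

In Case 3, by~\eqref{eq:atom} and the pigeonhole principle there is $\tau>0$
such that $\tau<\PP(x\mid w)\le2\tau$ with probability at least $1/(2\ell)$. Let
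$X_w$ be the set of $x\in V_1\setminus F$ satisfying these inequalities. For
each $w$, take a maximal family of stars at $w$ which avoid $F$, have $T'$
triples each, and cover pairwise disjoint subsets of $X_w$. There are at most
$1/(\tau T')$ stars in this family. By Claim~\ref{cl:star}, the probability that
$x$ lies in $X_w$ but is not covered by it is less than $1/(8\ell)$.

Let $\Sigma$ be one of the stars at $w$, with its vertex $q$. Take a vertex $x$
covered by $\Sigma$, and a wheel for a path $vxbw\in\cW_0$ whose belt lies in
$(V_1\cup V_2)\setminus F$, has its first class in $V_1$, and avoids $q$ and all
vertices of $\Sigma$ in $V_2$. Glue this wheel along $\{x,w\}$ to the copy of
$K_{2,3}$ of $\Sigma$ containing $x$, and call the result a \emph{sprig}. Choose
a maximal family of sprigs of $\Sigma$ pairwise meeting only in $\{w,q\}$. If it
has $T+1$ members, they form the required group, with one sprig as the kernel.
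So suppose that this happens for no $\Sigma$.

Let $A_\Sigma$ consist of $q$, the vertices of the chosen sprigs, and the
vertices of $\Sigma$ in $V_2$. It has at most $T$ vertices in $V_0$, at most
$T\ell$ in $V_1$, and at most $3T'$ in $V_2$. Let $X_w^*$ be the set of vertices
of $X_w$ lying in $A_\Sigma$ for some star $\Sigma$ at $w$. Then
\[
 \PP(x\in X^*_w)\le\frac{2\tau T\ell}{\tau T'}=\frac{2\ell}K .
\]
Let $\cW$ be the set of paths $vxbw\in\cW_0$ such that $x\notin X_w^*$, the
vertex $x$ is covered by a star $\Sigma$ at $w$, and $v,b\notin A_\Sigma$. The
star $\Sigma$ is determined by $(x,w)$. By~\eqref{eq:trans}
and~\eqref{eq:levels}, we have $v\in A_\Sigma$ with probability at most
\[
 \frac{TLn_1}{n_0d}\le\frac{K^2Ln_1}{n_3d}\le\frac{14K^2L^2n}{d^2}.
\]
By~\eqref{eq:spread}, we have $b\in A_\Sigma$ with probability at most
$1/K+3K/f$. Hence $\PP(\cW)\ge1/(4\ell)$.

By Lemma~\ref{lem:robust},~\eqref{eq:alpha} and~\eqref{eq:Tprime}, the paths of
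$\cW$ which are not $(1,3T')$-robust in $\cW$ have probability
$O(T'n_3p^2+np^2)\le f^{-2}$. So some $vxbw\in\cW$ is $(1,3T')$-robust; let
$\Sigma$ be its star. The path has a belt whose second class avoids $A_\Sigma$
and whose edges all come from paths of $\cW$. The first class then lies in
$X_w\setminus X_w^*$, so it avoids $A_\Sigma$ too. As $x\notin A_\Sigma$, no
chosen sprig uses the triple of $x$, and no chosen belt meets it. We thus obtain
a further sprig of $\Sigma$. This contradiction proves Claim~\ref{cl:group}.

\step{Step 5: joining groups.}
Consider a group whose pair $(v,b)$ is $F$-good. Its \emph{territory relative
to} $F$ is the set of $w$ outside the kernel such that $\PP(w\mid b)>0$ and (i)
has probability at least $9/10$ conditional on $(v,b,w)$. By Markov's
inequality, the territory has at least $0.9/p-O(\ell)\ge1/(2p)$ vertices. It
avoids $F$, and it can only grow when $F$ is replaced by a subset.

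Put $s=\lceil40\eta n_0/T\rceil$, so that $sT\le41\eta n_0$. We build
\emph{strings} of groups, in which consecutive kernels are joined by connectors
inside $\Lambda$, and stop as soon as a string has $s$ groups. Let $F$ be the
set of all vertices used so far, in all strings, and let $F^-$ be its value just
before the last group and its connector were added. That group has an
$F^-$-good pair. Let $Y$ be its territory relative to $F^-$.

Suppose that some group disjoint from $F$ has an $F$-good pair and has a vertex
$w\in Y$ in its territory relative to $F$. Let $D$ consist of the last kernel,
the last connector of the string (if any) and the new kernel. Then
$|D|=O(\ell)$ and $w\notin D$. Let $(v_1,b_1)$ and $(v_2,b_2)$ be the pairs of
the last and the new group. Independently, choose $x^{(i)}$ with law
$\PP(x\mid v_i,b_i)$ for $i=1,2$, and choose $b',x'$ by backward steps from $w$.
With probability at least $8/10-O(\ell/K)$, both $v_ix^{(i)}b_iwb'x'$ are robust
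paths in $G[\Lambda\setminus F^-]$, and $x^{(1)},x^{(2)},b',x'$ are distinct and
lie outside $D$. This gives a connector in $\Lambda\setminus F^-$ which meets
$D$ only in $v_1,b_1,v_2,b_2$. We use it to glue the new kernel to the string,
and discard the $O(\ell)$ petals whose tips or helpers it contains.

If there is no such group, we \emph{close} the string, with territory $Y$, and
start a new string with a group given by Claim~\ref{cl:group}.

We must check that $\omega(F)\le L^{-2}$ throughout. The territories of closed
strings are pairwise disjoint. Indeed, if a later one met an earlier one, then
the last group of the later string could have been used to extend the earlier
string, because goodness and territories are preserved on passing to a smaller
$F$. So at most $2np$ strings are closed. One kernel, one connector and the
helpers of one group have total $\omega$-measure
\[
 O\Big(\frac\ell{n_*}+\frac{\ell T}{Kn_0}\Big)=O\Big(\frac{\ell T}{Kn_0}\Big).
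\]
Hence a string has measure $O(\ell\eta/K)$ without its tips, and at most
$42\eta$ with them. It follows that
$\omega(F)\le(2np+1)\cdot42\eta=O(KL/M)\le L^{-2}$. The process therefore ends
with a string of $s$ groups.

\step{Step 6: the port.}
Let $Q_0$ be the quadrangulation formed by the kernels and connectors of this
string, and let $R$ consist of its vertices and the helpers of its petals. Then
$\omega(R)=O(\ell\eta/K)$, so $|R|\le7n\omega(R)\le d/M$ and
$\mu(R)\le7\omega(R)\le\eta/\sqrt K$. In particular $S'=S\cup J\cup R$ is
$2\beta$-sparse.

Let $(v,b)$ be the pair of the last group. Choose $x$ with law
$\PP(x\mid v,b)$, and let $w_1,w_2,w_3$ be a simple random walk from $b$. By
goodness and Lemma~\ref{lem:port}, with positive probability all the following
hold.
\begin{itemize}
\item The six vertices are distinct, and $x$ is outside the last kernel and the
last connector.
\item The path $vxbw_1w_2$ is robust in $G-S-F^-$.
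\item The path $bw_1w_2w_3$ is robust in $G-(S'\setminus\{b\})$.
\item The pair $(w_1,w_3)$ is a port avoiding $S'$.
\end{itemize}
We can then choose three wheels along $vxbw_1w_2w_3$ whose union meets $Q_0$
only in $\{v,b\}$. Glue it to $Q_0$ to obtain $Q$, let $R'$ be the set of new
vertices, and discard the petals which meet $R'$. Remove their helpers from $R$.
Now (b) and (c) hold. We have discarded $O(s\ell)$ petals in all, so at least
$sT/2$ remain. Their tips have $\pi_0$-measure at least $sT/(40n_0)\ge\eta$,
which gives~(a).
\end{proof}

Our last lemma handles graphs close to a union of a few copies of $K_{d,d}$. It
does not use the parameters fixed above.

\begin{lemma}\label{lem:end}
There is $\eps\in(0,1/100]$ such that the following holds for all large $d$. Let
$1\le q\le5$ and $r\ge1$, and let $G$ have $2dq-r$ vertices and minimum degree
at least $d$. Suppose that $G$ contains disjoint sets $A_1,B_1,\dots,A_q,B_q$
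with $|B_i|=\lceil(1-\eps)d\rceil$ and $e(A_i,B_i)\ge(1-3\eps)d^2$ for all $i$.
Then $G$ has a spanning planar subgraph with loss at most $4q-2$, and with loss
at most $4q-4$ if $r>10^6$.
\end{lemma}

\begin{proof}
Call the sets $A_i,B_i$ \emph{sides} and the sets $A_i\cup B_i$ \emph{clusters},
and write $\bar\sigma$ for the other side in the cluster of a side $\sigma$. As
$|G|<2dq$, all sides have size $(1\pm O(\eps))d$, and $O(\eps)d$ vertices lie in
no side. Call $y\in\sigma$ \emph{typical} if it has at most $\sqrt\eps\,d$
non-neighbours in $\bar\sigma$. All but $O(\sqrt\eps)d$ vertices of $G$ are
typical. Move each remaining vertex to a side $\sigma$ such that it has at least
$d/11$ typical neighbours in $\bar\sigma$. Now the sides partition $V(G)$ and
have size $(1\pm O(\sqrt\eps))d$, and each typical vertex has $O(\sqrt\eps)d$
non-neighbours in the opposite side.

Some side $\bar\sigma$ has at most $d-D$ vertices, where $D=\lceil r/10\rceil$.
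Every vertex of $\sigma$ has at least $D$ neighbours outside $\bar\sigma$. So
there is a side $\tau\ne\bar\sigma$ such that at least $Dd/20$ edges join
typical vertices of $\sigma$ to $\tau$. Choose random pairs of distinct typical
vertices $u,u'\in\bar\sigma$ and $w,w'\in\bar\tau$, taking the same pair if
$\tau=\sigma$. Keep those of the edges whose end in $\sigma$ is adjacent to
$u,u'$ and whose end in $\tau$ is adjacent to $w,w'$. Each is kept with
probability at least $1/150$. So we can fix a choice for which the kept edges
form a graph $\Gamma$ with at least $Dd/3000$ edges on at most $3d$ vertices. If
$r>10^6$, then $\Gamma$ has a subgraph of minimum degree at least $4$, and hence
contains a path with four edges and a cycle of length $O(\log d)$.

We next find $H\subset G$ on $O(\log d)$ vertices with the required loss. It
will contain a \emph{root pair} for each cluster, consisting of two typical
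vertices on one side of the cluster, and it will stay planar when an extra edge
is added between the vertices of each root pair.

If $\tau=\sigma$, take two edges of $\Gamma$, or a path with four edges when
$r>10^6$, and join all their vertices to $u$ and $u'$. With root pair
$\{u,u'\}$, this has loss $2$ or $0$ respectively.

If $\tau\ne\sigma$, the root pairs of the two clusters are $\{u,u'\}$ and
$\{w,w'\}$. Take two edges of $\Gamma$, and join their ends in $\sigma$ to
$u,u'$ and their ends in $\tau$ to $w,w'$. This has loss $6$. When $r>10^6$,
take instead the short cycle of $\Gamma$, and join its vertices in $\sigma$ to
$u$ and those in $\tau$ to $w$. Insert $u'$ into a face at $u$ and $w'$ into a
face at $w$, each with degree two and opposite to $u$ and $w$ respectively. The
result is a quadrangulation, of loss $4$.

For each other cluster we add a root pair with no edges, which adds $4$ to the
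loss. This completes $H$.

Finally, consider a cluster with root pair $\{y,y'\}\subset\bar\rho$, where
$\rho$ is one of its sides. Every vertex of $\bar\rho$ is adjacent to at least
$d/12$ typical common neighbours of $y,y'$ in $\rho\setminus V(H)$. A random
pair of these common neighbours is therefore adjacent to any given vertex of
$\bar\rho$ with probability at least $1/200$. So we can greedily choose
$O(\log d)$ disjoint such pairs so that every vertex of $\bar\rho$ is adjacent
to both vertices of one of them. Each pair forms a $4$-cycle with $\{y,y'\}$,
and we glue these $4$-cycles together, marking all the pairs. Repeat this with
one of the new pairs in place of $\{y,y'\}$ and the two sides exchanged, using
new vertices. Every remaining vertex of the cluster outside $H$ can now be added
by Lemma~\ref{lem:glue}. We draw the resulting quadrangulation in place of the
extra edge $yy'$. This keeps $H$ planar and does not change its loss. Doing so
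for every cluster proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The examples were given in the introduction, so it remains to prove the lower
bounds. For an integer $N$, let $\phi(N)=4\lfloor N/2d\rfloor+2$ if the residue
of $N$ modulo $2d$ is at least $2d-10^6$, and let
$\phi(N)=4\lfloor N/2d\rfloor$ otherwise. We must find a spanning planar
subgraph with loss at most $\phi(n)$.

We have $\phi(N)+\phi(N')\le\phi(N+N')$. Indeed, if exactly one of the two
residues is exceptional, then either their sum is exceptional or it is at least
$2d$, and if both are exceptional, then their sum is at least $2d$. Each
component of the graph has more than $d$ vertices, and satisfies~\eqref{eq:d} if
$c$ is large enough. So it suffices to treat a connected graph $G$
satisfying~\eqref{eq:d}, where we now allow $d>n/2$. Let
$k=\lfloor n/2d\rfloor$.

\step{Step 1: providing petals.}
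We maintain a set $U$, initially $V$, and a set $S=S_1\cup S_2$ of reserved
vertices, initially empty. While $U\neq\emptyset$ we do the following. If some
$v\in U$ has $\deg(v)>\eta\vol(U)/M$, we move $v$ from $U$ to $S_2$ and call it
\emph{postponed}. Otherwise we apply Lemma~\ref{lem:patch}, with $J$ and $\mu$
specified below. We add $R$ to $S_1$ and $R'$ to $S_2$, and remove $V(Q)$ and
the tips from $U$.

As $\vol(V)\le n^2$, there are at most $\ell/\eta$ applications of the lemma and
at most $\ell M/\eta$ postponed vertices. Put $m=2\ell M/\eta=2\ell M^2n/d$. In
the whole proof we create at most $m$ ports and add $O(\ell m)\le d/M$ vertices
to $S_2$.

Let $f_0=\lfloor f/\ell\rfloor$. Suppose that a port $P=(u,z)$ avoiding a set
$S'$ has just been created. Let $x_0,\dots,x_6$ be the simple random walk
conditioned on $x_0=u$ and $x_2=z$, and call an outcome \emph{sound} if it is a
robust path in $G-S'$. For each sound outcome and each of its four $3$-subpaths,
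fix $f_0$ belts in $G-S'$ with disjoint sets of inner vertices. In a sound
outcome, give weight $1$ to each of $x_1,x_3,\dots,x_6$, and for each of its
fixed belts give weight $1/f_0$ to every inner vertex. In other outcomes give no
weight. Let $h_P(y)$ be the expected total weight of $y$. Then
\[
 h_P(V)\le5\ell,\qquad h_P(y)\le6/f_0\ \text{ for all }y,\qquad h_P(S')=0 .
\]
Let $h$ be the sum of $h_P$ over the ports created so far, and let
$J=\{y:h(y)\ge1/f_0\}$. Then $|J|\le5\ell mf_0\le d/M$. Every new port avoids
$J$, so at all times $h(y)\le7/f_0$ for all $y$.

We choose $\mu$ by means of the usual exponential potential. Let $\mathcal R$
consist of the uniform probability measures on the $n$ neighbourhoods, together
with the measures $h_P$ created so far, and put
\[
 \Phi=\sum_{\rho\in\mathcal R}e^{\ell^2\rho(S_1)} .
\]
Let $\mu$ be the average of the normalisations of $h$ and of
$\sum_\rho e^{\ell^2\rho(S_1)}\rho$, omitting $h$ while it is zero. The set $R$
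given by Lemma~\ref{lem:patch} then satisfies $\rho(R)\le\ell^{-2}$ for every
$\rho\in\mathcal R$. For neighbourhoods this follows from $|R|\le d/M$. For
ports it follows from
\[
 h_P(R)\le h(R)\le2\mu(R)h(V)\le\frac{2\eta}{\sqrt K}\cdot\frac{5\ell^2}\eta .
\]
So adding $R$ to $S_1$ increases $\Phi$ by at most
\[
 2\ell^2\sum_\rho e^{\ell^2\rho(S_1)}\rho(R)
 \le2\ell^2\cdot2\mu(R)\cdot5\ell\Phi\le\frac{20\ell^3\eta}{\sqrt K}\,\Phi,
\]
and the new port adds a term equal to $1$. Over at most $\ell/\eta$ applications
this keeps $\Phi\le2(n+\ell/\eta)\le4n$. Hence
\begin{equation}\label{eq:protect}
 \rho(S_1)\le\beta/2\qquad\text{for all }\rho\in\mathcal R .
\end{equation}
In particular $S$ remains $\beta$-sparse, as Lemma~\ref{lem:patch} requires.

Once $U$ is empty, we treat the postponed vertices $v$ in turn. By
Lemma~\ref{lem:port} there is a path $vx_1x_2x_3$, robust in
$G-((S\cup J)\setminus\{v\})$, such that $(x_1,x_3)$ is a port avoiding
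$S\cup J$. We take a wheel for this path with this port, add its vertices to
$S_2$, and update $h$ and $J$. The set $S_1$ no longer changes,
so~\eqref{eq:protect} holds for these ports too.

We now have at most $m$ disjoint quadrangulations inside $S$, each with a port.
Every vertex outside them is the tip of exactly one petal. Moreover, each helper
belongs to $S$, is a helper of only one petal, lies in none of the
quadrangulations, and is the tip of a petal created earlier. The last property
holds because the helper lay outside $U\cup S$ when it was chosen.

\step{Step 2: merging.}
Call a port $P$ \emph{live} if $h_P(S_2)\le\beta/2$. Since
$h(S_2)\le7|S_2|/f_0=O(\ell m/f_0)$, at any time at most $n/(dM)$ ports are not
live.

Let $P$ be live, so that $h_P(S)\le\beta$ by~\eqref{eq:protect}. Call an outcome
of its walk \emph{usable} if it is sound, $x_1,x_3,\dots,x_6\notin S$, and for
each $3$-subpath at least half of the fixed belts have no inner vertex in $S$. A
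sound outcome which is not usable gives weight at least $1/2$ to $S$. So the
walk is usable with probability at least $1-\sqrt\beta-2\beta\ge1-2\sqrt\beta$.

For $i=3,4$, let $Y_i(P)$ be the set of values $y$ of $x_i$ such that the walk
is usable with probability at least $9/10$ conditional on $x_i=y$. For $i=4$ we
require in addition that $x_3$ takes each value with conditional probability at
most $1/K$. These sets avoid $S$. By Markov's inequality and~\eqref{eq:atom},
\begin{equation}\label{eq:Y}
 \PP\big(x_i\notin Y_i(P)\big)\le21\sqrt\beta\qquad(i=3,4).
\end{equation}

Suppose that $P$ and $P'$ are live ports of different quadrangulations, and that
$y\in Y_i(P)\cap Y_j(P')$. Condition the two walks on reaching $y$ at times $i$
and $j$. Let them take the same two steps after $y$, and otherwise be
independent. With probability at least $8/10-O(1/K)$, both are usable and their
parts before $y$ are disjoint. Truncate each walk two steps after $y$. Choosing
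greedily among the fixed belts, we obtain a connector which meets $S$ only in
the four vertices of $P$ and $P'$. We use it to merge the two quadrangulations,
and add its vertices to $S_2$. All marked pairs stay marked. We repeat this for
as long as possible, which is fewer than $m$ times.

At the end, let $m_0\le n/(dM)$ be the number of quadrangulations without a live
port. For each of the others choose a live port $P=(u,z)$. The corresponding
sets $Y_3(P)\cup Y_4(P)$ are pairwise disjoint. By~\eqref{eq:Y} and the choice
of $\beta$, there is a set $B\subset Y_3(P)\subset N(z)$ of size
$\lceil(1-\eps)d\rceil$ in which every vertex has at least $(1-\eps)d$
neighbours in $Y_4(P)$. Let $A=Y_4(P)\setminus B$.

Call the quadrangulation \emph{dense} if $e(G[B])\ge\eps d^2/2$. In this case
$G[B]$ contains $K_{30,30}$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem, and
hence contains the $2\times30$ grid. This grid is outerplanar, with $60$
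vertices and $88$ edges. Joined completely to $z$, it forms a planar block which
can be attached at $z$ and which reduces the loss by $28$. If the
quadrangulation is not dense, then
\begin{equation}\label{eq:AB}
 e(A,B)\ge(1-3\eps)d^2,\qquad\text{and so}\qquad|A|+|B|\ge(2-4\eps)d .
\end{equation}
Among the quadrangulations with a live port, let $m_1$ be the number of dense
ones and $q$ the number of others.

\step{Step 3: covering and counting.}
Declare the vertices of the quadrangulations and of the $m_1$ grids to be
covered. Go through the petals from the latest to the earliest, and attach a
petal whenever its tip is not yet covered. Its helpers are not yet covered,
because the connectors and grids avoid them and their own petals were created
earlier. So Lemma~\ref{lem:glue} applies each time, and in the end every vertex
is covered. After attaching the blocks formed by the grids, we have a spanning
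planar subgraph of $G$ with $q+m_0+m_1$ components and loss $4(q+m_0)-24m_1$.
By~\eqref{eq:AB},
\[
 q\le\frac n{(2-4\eps)d}<\frac{k+1}{1-2\eps}.
\]

\step{Case 1:} $k\ge5$. Since $G$ is connected, we can add $q+m_0+m_1-1$ edges
which join up the components and keep the subgraph planar. As
$q+m_0\le(1+3\eps)(k+1)$ and $\eps\le1/100$, the loss becomes at most
\[
 3(q+m_0)+1\le3(1+3\eps)(k+1)+1\le4k .
\]

\step{Case 2:} $k\le4$. Now $m_0=0$ and $q\le k+1\le5$. If $m_1\ge1$ or
$q\le k$, then the loss is at most $4k$. Otherwise $q=k+1$, and
by~\eqref{eq:AB} we may apply Lemma~\ref{lem:end} with $r=2d(k+1)-n$. It gives a
spanning planar subgraph with loss at most $4k+2$, and at most $4k$ if $r>10^6$.

\medskip
In both cases the loss is at most $\phi(n)$, as required.\qed

\section{Concluding Remarks}

Theorem~\ref{thm:main} falls short of the statement suggested in~\cite{ASW} by
the factor $(\log n)^c$, and we have made no attempt to optimise $c$. We do not
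know whether the same formula holds for all $d\ge C\sqrt n$, with $C$ an
absolute constant. Our proof loses logarithmic factors in the pigeonhole
arguments, and more seriously through the belts. In a random graph of degree
$C\sqrt n$, a shortest belt for a typical $3$-path has length of order $\log n$,
so we cannot afford one for each petal.

For $2\le r\le10^6$ we have determined $\pl(n,d)$ only to within $2$. The proof
shows that a connected graph can have loss greater than $4\lfloor n/2d\rfloor$
only if it is close to a union of at most five copies of $K_{d,d}$. The
remaining task is therefore to sharpen Lemma~\ref{lem:end}, where the bound
$10^6$ is surely far from the truth.

Finally, the questions in~\cite{ASW} about minimum degrees between $n/2$ and
$2n/3$, and about edge density in place of minimum degree, are not addressed
here.

\end{document}
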